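\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PMEPR}{\mathrm{PMEPR}}

\begin{document}
\title{The optimal peak-to-average power ratio\\ of good codes for Gaussian channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polyanskiy and Wu proved that codes approaching the capacity of the additive white Gaussian noise (AWGN) channel at a polynomial speed have peak-to-average power ratio (PAPR) at least logarithmic in the blocklength. They asked for the optimal tradeoff between speed and PAPR, and whether it depends on the signal-to-noise ratio. This paper determines the smallest possible PAPR to within an additive constant, for every signal-to-noise ratio, every error probability, and every backoff from the normal approximation between logarithmic and sublinear. The leading constant is also found for the continuous-time envelope of an OFDM signal. Along the way, the gap between Smith's amplitude-constrained capacity and Shannon's formula is determined up to a constant factor, as is the corresponding gap for $m$-point constellations.
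\end{abstract}

\begin{IEEEkeywords}
Shannon theory, Gaussian channels, peak-to-average power ratio, finite blocklength, Gauss quadrature, OFDM
\end{IEEEkeywords}

\section{Introduction}

The AWGN channel maps an input $x\in\RR^n$ to $Y=x+Z$, where $Z\sim\cN(0,I_n)$. An $(n,M,\epsilon,P)$ code consists of $M$ codewords satisfying $\|x\|_2^2\le nP$ and a decoder whose average probability of error is at most $\epsilon$. All logarithms are natural. The largest such $M$ satisfies \cite{PPV}
\[
\log M^*(n,\epsilon,P)=R_n+O(\log n),\qquad R_n\triangleq nC-\sqrt{nV}\,Q^{-1}(\epsilon),
\]
where $C=\frac12\log(1+P)$, $V=\frac{P(P+2)}{2(1+P)^2}$, and $Q=1-\Phi$ is the standard normal tail. The PAPR of a codeword is $n\|x\|_\infty^2/\|x\|_2^2$. Our subject is the smallest PAPR compatible with a given backoff from $R_n$.

The closest earlier result is the main theorem of Polyanskiy and Wu \cite{PW}. Suppose that $\epsilon<1/2$, $\alpha\in[1/2,1)$ and $\log M\ge nC-\gamma n^\alpha$. They showed that for large $n$ and any orthogonal matrix $U$, half of the codewords have $\|Ux\|_\infty\ge\sqrt{2\delta\log n}$, provided that
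\begin{equation}\label{eq:pw}
\delta<(1-\alpha)(\sqrt{1+P}-1)^2 .
\end{equation}
Their proof combines the study of output distributions of good codes \cite{PV} with Pinsker's inequality. They left open the optimal $\alpha$-$\delta$ tradeoff and its dependence on $P$. For Smith's capacity $C(A,P)$ under the additional constraint $|X|\le A$ \cite{Smith}, they obtained
\begin{equation}\label{eq:pw2}
e^{-A^2/(\sqrt{1+P}-1)^2+O(\log A)}\le C-C(A,P)\le e^{-A^2/(2P)+O(\log A)} .
\end{equation}
We know of no later improvement of \eqref{eq:pw} or \eqref{eq:pw2}. Recent work such as \cite{BD} concerns the channel with a peak constraint alone.

A related quantity is the capacity $C_m(P)$ of inputs with at most $m$ atoms. Wu and Verd\'u \cite{WV} used Gauss quadrature to show that $C-C_m(P)=O((\frac{P}{1+P})^{2m})$. Ma, Wu and Yang \cite{MWY} proved that the best exponent is of order $P^{-1/2}$ at large $P$, and stated its exact value as an open problem.

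This paper settles these questions. In particular, the sharp form of \eqref{eq:pw} is $\delta<\delta^*_{\alpha,P}$, where
\begin{equation}\label{eq:dstar}
\delta^*_{\alpha,P}=(1-\alpha)\,\frac{P\sqrt{1+2P}}{(1+P)\log\frac{\sqrt{1+2P}+1}{\sqrt{1+2P}-1}} .
\end{equation}
Section~\ref{sec:main} gives the coding theorems, and Section~\ref{sec:smith} the single-letter estimates behind them. In \cite{PW} the peak of an OFDM signal is bounded from below through its Nyquist samples. Section~\ref{sec:ofdm} shows that nothing is lost to first order: \eqref{eq:dstar} remains achievable when the envelope is constrained at all times.

Several ingredients are borrowed. Quadrature inputs come from \cite{WV}. Rescaled and reweighted Gauss--Hermite rules were used for numerical integration by Karvonen, Oates and Girolami \cite{KOG}, with a different scale. Our converse changes the auxiliary output distribution, in the spirit of \cite{PPV}, using a polynomial of the kind familiar from the linear programming bound \cite{MRRW}. For constellations it exploits the rank deficiency of a moment matrix, as does \cite{MWY}. The OFDM construction uses a restricted-range inequality of Mhaskar--Saff type \cite{MS} and a polymer expansion, cf.~\cite{KP}. The versions we need are proved below.

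\section{Main results}\label{sec:main}

Fix $P>0$ and $\epsilon\in(0,1)$. Unless stated otherwise, the constants $c,c_i>0$ and those implied by $O$, $\lesssim$ and $\asymp$ depend only on $P$ and $\epsilon$. Put
\[
\beta=\sqrt{1+2P},\qquad r=\frac{\beta-1}{\beta+1},\qquad \omega=\log\frac1r,\qquad s^2=\frac{P\beta}{1+P},
\]
so that $\delta^*_{\alpha,P}=(1-\alpha)s^2/\omega$. Let $-\zeta=-2.3381\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$.

\begin{theorem}\label{th:main}
Let $\gamma>0$ and $\log n\le b_n=o(n)$. Define $L_n=\log(n/b_n)$ and
\[
T_n=\frac{2s^2}{\omega}\Big(L_n+\frac12\log L_n\Big)-4\zeta s^2\Big(\frac{L_n}{2\omega}\Big)^{1/3}.
\]
For every $\eta>0$ there is $K=K(P,\epsilon,\gamma,\eta)$ such that the following hold for all large $n$ and every $n\times n$ orthogonal matrix $U$.
\begin{enumerate}
\item[(a)] In any $(n,M,\epsilon,P)$ code with $\log M\ge R_n-\gamma b_n$, at least $(1-\epsilon-\eta)M$ codewords satisfy
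\[
\|Ux\|_\infty^2\ge T_n-K .
\]
If $b_n=o(\sqrt n)$, then at least $(1-\eta)M$ do.
\item[(b)] There is an $(n,M,\epsilon,P)$ code with $\log M\ge R_n-\gamma b_n-O(\log n)$ in which every codeword satisfies
\[
\|Ux\|_\infty^2\le T_n+K,\qquad \|x\|_2^2\ge nP-O(\log n).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The optimal PAPR is thus $T_n/P+O(1)$. For $b_n=n^\alpha$ with any $\alpha\in(0,1)$ we have $T_n\sim2\delta^*_{\alpha,P}\log n$. The choice $b_n=\log n$ gives the endpoint $\alpha=0$. Since $2/\beta<\omega<\beta/P$,
\[
\frac{(\sqrt{1+P}-1)^2}{P}<\frac{P}{1+P}<\frac{s^2}{\omega P}<\frac{1+2P}{2+2P}<1 .
\]
So \eqref{eq:pw} is never tight. The optimal PAPR, in units of $2(1-\alpha)\log n$, does depend on $P$:
\begin{center}
\begin{tabular}{l|cccc}
SNR & $-10$ dB & $0$ dB & $10$ dB & $20$ dB\\ \hline
lower bound of \cite{PW} & 0.024 & 0.172 & 0.537 & 0.819\\
optimal value $s^2/(\omega P)$ & 0.322 & 0.658 & 0.939 & 0.993
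\end{tabular}
\end{center}
When $b_n/\sqrt n\to\infty$, the fraction $1-\epsilon$ in (a) cannot be raised, because a code with small probability of error can be padded with zero codewords.
\end{remark}

Let $M^*(n,\epsilon,P,A)$ be the size of the largest code that also obeys $\|x\|_\infty\le A$, and define
\[
G(A)=A\exp\Big\{-2\omega\Big[\Big(\frac{A}{2s}\Big)^2+\zeta\Big(\frac{A}{2s}\Big)^{2/3}\Big]\Big\}.
\]

\begin{theorem}\label{th:fbl}
There are $A_0,n_0$, depending only on $(P,\epsilon)$, such that for all $A\ge A_0$ and $n\ge n_0$,
\[
-c_2\,nG(A)-c_3\log n\ \le\ \log M^*(n,\epsilon,P,A)-R_n\ \le\ -c_1\,nG(A)+c_3\log n .
\]
\end{theorem}

Both theorems rest on the next proposition, which is proved in Section~\ref{sec:smith}. Let $\varphi$ and $q$ denote the densities of $\cN(0,1)$ and $\cN(0,1+P)$, and also their products. Let $h_m$ be the orthonormal Hermite polynomials for $\cN(0,1)$. Write $\xi_m$ for the largest zero of $h_m$, and set
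\[
\Delta_m=\sqrt m\,r^{2m}.
\]

\begin{proposition}\label{pr:single}
For all large $m$:
\begin{enumerate}
\item[(a)] There is a distribution $\mu$ with at most $m+1$ atoms, all in $[-s\xi_m,s\xi_m]$, whose second moment is $P$ and for which $\chi^2(\mu*\varphi\,\|\,q)\lesssim\Delta_m$.
\item[(b)] Let $\mathcal X$ be either $(-\infty,s\xi_{m-1}]$ or any set of at most $m$ points. There is $\psi:\RR\to[\frac12,\frac32]$ such that
\[
\EE\,\psi(x+Z)\le1\quad(x\in\mathcal X),\qquad \int\frac q\psi\le e^{-c\Delta_m}.
\]
\end{enumerate}
\end{proposition}

To pass from $m$ to $A$ we use the classical expansion of the largest Hermite zero \cite[\S18.16(v)]{DLMF}, which in our normalization reads
\[
\xi_m/\sqrt2=(2m+1)^{1/2}-2^{-1/3}\zeta(2m+1)^{-1/6}+O(m^{-5/6}).
\]
It gives $\xi_m^2/4=m-\zeta m^{1/3}+O(1)$. Consequently
\begin{equation}\label{eq:mA}
s\xi_m\le A<s\xi_{m+1}\quad\Longrightarrow\quad \Delta_m\asymp\Delta_{m+2}\asymp G(A).
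\end{equation}
For such $A$ we apply part (a) with index $m$ and part (b) with index $m+2$.

We also need a normal approximation. For $P'\in[P/2,2P]$, let $q_{P'}$ be the density of $\cN(0,(1+P')I_n)$, and let $\imath_{P'}(x;y)=\log\frac{\varphi(y-x)}{q_{P'}(y)}$. Suppose that $\|x\|_2^2=n(P-d)$ with $0\le d\le P$. By rotation invariance, $\imath_{P'}(x;x+Z)$ is distributed as a sum of $n$ i.i.d.\ terms whose mean and variance are
\begin{equation}\label{eq:mv}
C+\frac12\Big[\log\frac{1+P'}{1+P}+\frac{P-P'}{1+P'}\Big]-\frac{d}{2(1+P')}
\qquad\text{and}\qquad\frac{2(P-d)+P'^2}{2(1+P')^2}.
\end{equation}
The variance is bounded below and the third moment above, so the Berry--Esseen error is $O(n^{-1/2})$ uniformly. Put $z=Q^{-1}(\epsilon)$ and
$\Pi(\tau)=\sup_{\|x\|_2^2\le nP}\PP[\imath_P(x;x+Z)>\tau]$. Then for large $n$,
\begin{equation}\label{eq:Pi}
\Pi(R_n+t)\le\Phi\Big(z-\frac t{\sqrt{nV}}\Big)+O(n^{-1/2}),\qquad t\ge-nP/8 .
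\end{equation}
Indeed, for $P'=P$ the variance in \eqref{eq:mv} is $V_d=V(1-\frac{2d}{P(P+2)})$. For $y\ge-nP/4$ we have $y+\frac{nd}{2(1+P)}\ge y\sqrt{V_d/V}$, so the normal approximation to $\PP[\imath_P>nC+y]$ is largest at $d=0$.

\begin{lemma}\label{lm:ach}
Let $\mu$ be a distribution on $\RR^n$, let $P'\in[P/2,2P]$, and put $\Lambda=1+\chi^2(\mu*\varphi\,\|\,q_{P'})$. Let $\cS$ be a set with $\mu(\cS)\ge1/n$ on which $nP-O(\log n)\le\|x\|_2^2\le nP$. For large $n$ there is an $(n,M,\epsilon,P)$ code with codewords in $\cS$ and
\[
\log M\ge R_n-\log\Lambda-O(\log n).
\]
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:mv}, for $x\in\cS$ the variable $\imath_{P'}(x;x+Z)$ has mean at least $nC+cn(P-P')^2-O(\log n)$ and standard deviation $\sqrt{nV}+O(\sqrt n|P-P'|+1)$. The quadratic gain in the mean absorbs the linear change in the standard deviation, up to $O(1)$. Hence there is $\tau=R_n-O(\log n)$ such that $\PP[\imath_{P'}(x;x+Z)\le\tau]\le\epsilon-n^{-1/2}$ on $\cS$.

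Draw the codewords independently from $\mu(\cdot|\cS)$, and decode to the unique one with $\imath_{P'}>\tau$. With $p=\mu*\varphi$, a given incorrect codeword passes this test with probability at most
\[
\mu(\cS)^{-2}\iint e^{\imath_{P'}(\bar x;y)-\tau}\,\mu(d\bar x)\,p(y)\,dy\le n^2e^{-\tau}\Lambda .
\]
It suffices to take $M=\lceil n^{-5/2}e^\tau/\Lambda\rceil$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:fbl}]
\emph{Achievability.} If $G(A)<1/n$, decrease $A$ until $G(A)=1/n$. We may therefore assume that $A^2=O(\log n)$. Let $X_j$ be i.i.d.\ with the law in Proposition~\ref{pr:single}(a), so that $\log\Lambda\lesssim nG(A)$ for $P'=P$.

Testing the $\chi^2$ bound against $y^4$ gives $\sigma^2\triangleq\mathrm{Var}(X_1^2)=2P^2+O(\sqrt{G(A)})$. Moreover $\EE|X_1^2-P|^3\le A^2\sigma^2$. Put $u=A^2/(\sigma\sqrt n)$, and note that $n^{-1/2}\le u=o(1)$. The Berry--Esseen theorem yields
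\[
\PP\Big[nP-10A^2\le\sum_jX_j^2\le nP\Big]\ge\Phi(0)-\Phi(-10u)-2u\ge u .
\]
Now apply Lemma~\ref{lm:ach} to the intersection of this shell with $[-A,A]^n$.

\emph{Converse.} Consider any $(n,M,\epsilon,P)$ code, and let $\theta$ be the fraction of its codewords with $\|x\|_\infty\le A$. Take $\psi$ from Proposition~\ref{pr:single}(b), so that $\int q/\psi\le e^{-\lambda}$ with $\lambda\asymp G(A)$. Let $\Psi(y)=\prod_j\psi(y_j)$. A codeword $x$ with decoding set $D$ always satisfies
\[
\PP[x+Z\in D]\le\Pi(\tau)+e^\tau\int_Dq .
\]
If $\|x\|_\infty\le A$, then $\EE\Psi(x+Z)\le1$, and so $\PP[\Psi(x+Z)>n]\le1/n$. For such $x$ we also have
\[
\PP[x+Z\in D]\le\Pi(\tau')+\frac1n+ne^{\tau'}\int_D\frac q\Psi .
\]
Choose $\tau=\log M-\log n$ and $\tau'=\log M+n\lambda-2\log n$, and average over the codewords. The decoding sets are disjoint and $\int q/\Psi\le e^{-n\lambda}$, so
\begin{equation}\label{eq:conv}
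1-\epsilon\le(1-\theta)\,\Pi(\log M-\log n)+\theta\,\Pi(\log M+n\lambda-2\log n)+\frac3n .
\end{equation}
For $\theta=1$, \eqref{eq:Pi} and the monotonicity of $\Pi$ force $\log M+n\lambda-2\log n\le R_n+O(1)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
The channel is rotation invariant, so we may take $U=I_n$. Substitution gives $G(\sqrt{T_n})\asymp b_n/n$. For fixed $K$,
\[
G(\sqrt{T_n\pm K})/G(\sqrt{T_n})\to e^{\mp\omega K/(2s^2)}.
\]
Part (b) therefore follows from the codes just constructed.

For (a), apply \eqref{eq:conv} with $A^2=T_n-K$. Given $\kappa\ge1$, choose $K$ so that $n\lambda-2\log n-\gamma b_n\ge\kappa(\gamma+1)b_n$ for large $n$. With $v=(\gamma+1)b_n/\sqrt{nV}$, \eqref{eq:Pi} and \eqref{eq:conv} give
\[
\Phi(z)\le(1-\theta)\Phi(z+v)+\theta\,\Phi(z-\kappa v)+O(n^{-1/2}).
\]
Since $\Phi(z+v)-\Phi(z-\kappa v)\gtrsim\min(\kappa v,1)$ and $v\sqrt n\to\infty$, we obtain
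\[
\theta\le\frac{\Phi(z+v)-\Phi(z)}{\Phi(z+v)-\Phi(z-\kappa v)}+o(1).
\]
If $v\le\kappa^{-1/2}$, which eventually holds when $b_n=o(\sqrt n)$, the ratio is $O(\kappa^{-1/2})$. Otherwise, one minus the ratio is at least $\Phi(z)-\Phi(z-\sqrt\kappa)$, so the ratio is at most $\epsilon+\Phi(z-\sqrt\kappa)$. Taking $\kappa$ large completes the proof.
\end{IEEEproof}

\section{Amplitude-constrained AWGN capacity}\label{sec:smith}

Recall that $C(A,P)$ and $C_m(P)$ are the suprema of $I(X;X+Z)$ subject to $\EE X^2\le P$ and, respectively, $|X|\le A$ or $X$ having at most $m$ atoms.

\begin{theorem}\label{th:smith}
For every $P>0$, as $A\to\infty$ and $m\to\infty$,
\[
C-C(A,P)\asymp G(A),\qquad C-C_m(P)\asymp\sqrt m\,\Big(\frac{\sqrt{1+2P}-1}{\sqrt{1+2P}+1}\Big)^{2m}.
\]
\end{theorem}

\begin{remark}
The true coefficient of $-A^2$ in \eqref{eq:pw2} is $\omega/(2s^2)$, which lies strictly between the two given there. The next term is of order $A^{2/3}$. The second estimate identifies the exponent asked for in \cite{MWY} as $2\omega$. We do not determine the constant factors.
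\end{remark}

\begin{IEEEproof}
For $Y=X+Z$ we have
\[
C-I(X;Y)=D(P_Y\|q)+\frac{P-\EE X^2}{2(1+P)}.
\]
The upper bounds follow from Proposition~\ref{pr:single}(a), \eqref{eq:mA} and $D\le\chi^2$. If $X\in\mathcal X$ almost surely, then the Donsker--Varadhan and Jensen inequalities give
\[
D(P_Y\|q)\ge-\EE\log\psi(Y)-\log\int q/\psi\ge c\Delta_m ,
\]
which proves the lower bounds.
\end{IEEEproof}

It remains to prove Proposition~\ref{pr:single}. We use standard facts about Hermite polynomials \cite{Szego,DLMF}: the relations
\[
uh_j=\sqrt{j+1}\,h_{j+1}+\sqrt j\,h_{j-1},\qquad h_j'=\sqrt j\,h_{j-1},
\]
Cram\'er's bound $|h_j(u)|\lesssim e^{u^2/4}$, and Mehler's formula
\begin{equation}\label{eq:mehler}
\sum_{k\ge0}\theta^kh_k(u)h_k(v)=\frac1{\sqrt{1-\theta^2}}\exp\frac{2\theta uv-\theta^2(u^2+v^2)}{2(1-\theta^2)},\qquad\theta\in\mathbb C,\ |\theta|<1 .
\end{equation}

The scale $s$ is chosen to diagonalize the channel. Let $\nu=\cN(0,1)$, $\tilde\nu=\cN(0,P/s^2)$ and $w=d\tilde\nu/d\nu$. Define
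\[
H_k(u)=h_k(\sqrt2u),\qquad f_k(y)=\beta^{1/4}h_k(v)\,e^{-\frac{\beta-1}{4\beta}v^2},\quad v=y\sqrt{\frac{\beta}{1+P}} .
\]
The $f_k$ are bounded and form an orthonormal basis of $L^2(q)$. We claim that
\[
w(u)\frac{\varphi(y-su)}{q(y)}=(1-r^2)^{1/4}\sum_kr^{k/2}H_k(u)f_k(y).
\]
Indeed, using \eqref{eq:mehler} with $\theta=\sqrt r$, both sides equal
$\sqrt\beta\exp\{-\frac{\beta-1}2u^2+\sqrt P\,uv-\frac P{2\beta}v^2\}$. Taking coefficients in $L^2(q)$ gives
\begin{equation}\label{eq:diag}
w(u)\,\EE f_k(su+Z)=(1-r^2)^{1/4}r^{k/2}H_k(u).
\end{equation}

\begin{IEEEproof}[Proof of Proposition~\ref{pr:single}(a)]
Let $\nu_m$ be the $m$-point Gauss quadrature of $\nu$. Its atoms $u_i$ are the zeros of $h_m$, with masses $1/\Sigma_m(u_i)$, where $\Sigma_j=\sum_{i<j}h_i^2$. It agrees with $\nu$ on polynomials of degree less than $2m$. We first show that
\begin{equation}\label{eq:two}
\int h_j^2\,d\nu_m\le2\qquad\text{for all }j .
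\end{equation}
For $j<m$ the integral equals $1$. For $u\ge2\sqrt m$, the recurrence gives $0<h_0(u)\le\dots\le h_m(u)$, so $u_i^2<4m$. The confluent Christoffel--Darboux formula can be written as
\[
\Sigma_j=\big(\sqrt j\,h_{j-1}-uh_j/2\big)^2+(j-u^2/4)\,h_j^2 .
\]
For $j\ge m$ and $u^2<4m$ it implies that $h_j^2\le\Sigma_j/(j-u^2/4)$. Since $\Sigma_{j+1}=\Sigma_j+h_j^2$, it also implies that this last ratio is nonincreasing in $j$. Using the symmetry of the zeros,
\[
\int h_j^2\,d\nu_m\le\sum_i\frac1{m-u_i^2/4}=\frac2{\sqrt m}\,\frac{h_m'(2\sqrt m)}{h_m(2\sqrt m)}=2\,\frac{h_{m-1}(2\sqrt m)}{h_m(2\sqrt m)}\le2 .
\]

The addition formula for Hermite polynomials gives $H_k=\sum_j\sqrt{2^{-k}\binom kj}\,h_jh_{k-j}$. By \eqref{eq:two} and Cauchy--Schwarz, for $k\ge1$,
\[
\Big|\int H_k\,d\nu_m\Big|\le2\sum_j\sqrt{2^{-k}\tbinom kj}\lesssim k^{1/4},\qquad\Big|\int H_k\,d\nu\Big|\le1 .
\]
Let $\mu_0$ be the image of the measure $w\nu_m$ under $u\mapsto su$. The image of $w\nu$ is $\cN(0,P)$, so \eqref{eq:diag} and Parseval's identity give
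\[
\Big\|\frac{\mu_0*\varphi}q-1\Big\|_{L^2(q)}^2=\sqrt{1-r^2}\sum_{k\ge2m}r^k\Big(\int H_k\,d(\nu_m-\nu)\Big)^2\lesssim\Delta_m .
\]
Testing against $1$ and $y^2$ shows that $\mu_0$ has mass $1+O(\sqrt{\Delta_m})$ and second moment $P+O(\sqrt{\Delta_m})$. Normalize it, and mix in an atom of weight $O(\sqrt{\Delta_m})$ at $0$ or at $\sqrt{2P}$ to make the second moment exactly $P$. Each step changes the output likelihood ratio by $O(\sqrt{\Delta_m})$ in $L^2(q)$.
\end{IEEEproof}

The converse needs two estimates that are sharp in their polynomial factors.

\begin{lemma}\label{lm:est}
(i) $\|f_k\|_\infty\lesssim r^{-k/2}(k+1)^{-1/4}$.

(ii) If $i+j=N$ and $h_ih_j=\sum_{k\le N}c_{ijk}H_k$, then $|c_{ijk}|\lesssim(N+1)^{-1/4}r^{-(N-k)/8}$.
\end{lemma}

\begin{IEEEproof}
(i) We have $f_k^2=\sqrt\beta\,h_k(v)^2e^{-rv^2/(1+r)}$. For $\theta=re^{\mathrm i\phi}$ with $|\phi|\le\pi$,
\[
\frac r{1+r}-\mathrm{Re}\,\frac\theta{1+\theta}=\frac{r(1-r)(1-\cos\phi)}{(1+r)|1+\theta|^2}\ge c\phi^2 .
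\]
Cauchy's coefficient formula applied to \eqref{eq:mehler} with $u=v$ gives
\[
r^kf_k^2\lesssim\int_{-\pi}^\pi e^{-cv^2\phi^2}d\phi\lesssim\frac1{1+|v|}.
\]
This suffices when $v^2\ge\omega k$. Otherwise Cram\'er's bound gives $r^kf_k^2\lesssim r^{k/2}$.

(ii) Put $u_\pm=(u\pm v)/\sqrt2$. Expand
\[
h_i(u)h_j(v)=\sum_k\varrho_k\,h_k(u_+)h_{N-k}(u_-),
\]
which is a change of orthonormal basis in $L^2(\nu^{\otimes2})$. Setting $v=u$ gives $|c_{ijk}|=|\varrho_kh_{N-k}(0)|\le|\varrho_k|$.

The linear map $h_i(u)h_j(v)\mapsto X^iY^j/\sqrt{i!j!}$ commutes with orthogonal changes of variables, as the generating function shows. Fix $\theta\in(0,1)$ and put $p=(1+\theta)/2$. Multiplying the $k$th term by $\theta^{N-k}$ then corresponds to the substitution $X_-\mapsto\theta X_-$, that is,
\[
(X,Y)\mapsto(pX+(1-p)Y,\ (1-p)X+pY).
\]
Hence $\sum_k\varrho_k^2\theta^{N-k}$ is the coefficient of $X^iY^j$ in $(pX+(1-p)Y)^i((1-p)X+pY)^j$. This is a point probability of a sum of $N$ independent Bernoulli variables, each of variance $p(1-p)$, and so it is $O_\theta((N+1)^{-1/2})$. Take $\theta=r^{1/4}$.
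\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{pr:single}(b)]
We first construct a polynomial $g=\sum_{i+j\le2m}a_{ij}h_ih_j$ such that
\begin{equation}\label{eq:g}
g(x/s)\le0\ \ (x\in\mathcal X),\qquad\int g\,d\nu=1,\qquad\sum_{i+j=N}|a_{ij}|\le4(2m+1-N)^{3/2}.
\end{equation}
If $|\mathcal X|\le m$, take $g=p^2$, where $p$ has degree at most $m$, has unit norm in $L^2(\nu)$, and vanishes on $\mathcal X/s$. In this case the last sum is at most $1$.

For the half-line, interlacing of zeros provides $a\in(\xi_{m-1},\xi_m)$ with $h_m(a)=-h_{m-1}(a)$. Put $y_j=h_j(a)/h_{m-1}(a)$, which is positive for $j<m$, and let $p=\sum_{j<m}y_jh_j$. By the Christoffel--Darboux formula,
\[
g\triangleq(h_m+h_{m-1})\,p=\frac{(u-a)\,p^2}{\sqrt m}.
\]
Thus $g\le0$ on $(-\infty,a]$, and $\int g\,d\nu=y_{m-1}=1$.

To bound the coefficients, let $d_0=0$ and $d_j=\sqrt j\,(y_{j-1}-y_j)$. The recurrence gives
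\[
d_{j+1}-d_j=(\sqrt j+\sqrt{j+1}-a)\,y_j,\qquad 0\le j<m .
\]
These increments change sign at most once, from negative to positive. Therefore $d_j\le\max(d_0,d_m)=2\sqrt m$. Since $m/j\le l$ whenever $m-l<j\le m$, we get
\[
y_{m-l}\le1+2(l-1)\sqrt l\le2l^{3/2},\qquad1\le l\le m .
\]
This establishes \eqref{eq:g}.

Now write $g=\sum_{k\le2m}g_kH_k$. Lemma~\ref{lm:est}(ii), \eqref{eq:g} and the inequality $(N+1)(2m+1-N)\ge m$ give
\[
|g_k|\lesssim m^{-1/4}\sum_{N=k}^{2m}(2m+1-N)^{7/4}r^{-(N-k)/8}\lesssim m^{-1/4}r^{-(2m-k)/4}.
\]
Define $f=(1-r^2)^{-1/4}\sum_kr^{-k/2}g_kf_k$. By \eqref{eq:diag}, $w(u)\,\EE f(su+Z)=g(u)$. Hence $\EE f(x+Z)\le0$ on $\mathcal X$, and $\int fq=\int g\,d\nu=1$. By orthonormality and Lemma~\ref{lm:est}(i),
\[
\int f^2q\lesssim\sum_kr^{-k}g_k^2\lesssim\frac1{\Delta_m},\qquad
\|f\|_\infty\lesssim\sum_k\frac{r^{-k}|g_k|}{(k+1)^{1/4}}\lesssim\frac1{\Delta_m}.
\]
Take $\psi=1+\lambda f$, where $\lambda$ is a small enough constant multiple of $\Delta_m$ that $\lambda\|f\|_\infty\le\frac12$ and $\lambda\int f^2q\le\frac14$. Then $1/\psi\le1-\lambda f+2\lambda^2f^2$, and so $\int q/\psi\le1-\lambda/2$.
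\end{IEEEproof}

\section{Peak power at the output of an OFDM modulator}\label{sec:ofdm}

Identify $\mathbb C^n$ with $\RR^{2n}$, so that a code for $n$ subcarriers is a $(2n,M,\epsilon,P)$ code. The baseband signal of $x\in\mathbb C^n$ and its peak-to-mean envelope power ratio are
\[
S(t)=\frac1{\sqrt n}\sum_{k=0}^{n-1}x_ke^{2\pi\mathrm ikt/n},\qquad\PMEPR(x)=\frac{\max_{t\in\RR}|S(t)|^2}{\|x\|_2^2/n}.
\]

\begin{theorem}\label{th:ofdm}
Let $\alpha\in[0,1)$. In any sequence of $(2n,M,\epsilon,P)$ codes with $\log M\ge R_{2n}-O(n^\alpha+\log n)$, at least $(1-\epsilon-o(1))M$ codewords satisfy
\[
\PMEPR(x)\ge(1-o(1))\frac{\delta^*_{\alpha,P}}P\log n .
\]
Conversely, there is such a sequence in which every codeword satisfies
\[
\PMEPR(x)\le(1+o(1))\frac{\delta^*_{\alpha,P}}P\log n .
\]
\end{theorem}

\begin{remark}
In contrast to Theorem~\ref{th:main}, only the leading term is determined here. Independent samples no longer suffice for achievability, because the signal can overshoot between them. We will instead bound the energy in overlapping windows.
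\end{remark}

\begin{proposition}\label{pr:chain}
Fix $P,\delta,K>0$ and let $k\to\infty$. Split the coordinates into blocks $x_1,\dots,x_N$, where $2\le N\le e^{Kk}$ and the largest block has dimension $o(k/\log k)$. For large $k$ there is a distribution $\mu$ such that:
\begin{enumerate}
\item[(i)] $\|x_j\|_2^2+\|x_{j+1}\|_2^2\le2(1+\delta)s^2k$ almost surely, for every $j<N$;
\item[(ii)] $\mu$ is invariant under separate rotations of the blocks, and its density with respect to the i.i.d.\ $\cN(0,P)$ law is at most $2^{N+1}$;
\item[(iii)] $\log(1+\chi^2(\mu*\varphi\,\|\,q))\le Nr^ke^{o(k)}+o(1)$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Work in the variable $u=x/s$, and let $\nu,\tilde\nu$ also denote product measures. Let $B_j$ be the indicator of $\|u_j\|_2^2+\|u_{j+1}\|_2^2>2(1+\delta)k$. Constants may now depend on $\delta$ and $K$.

\emph{Step 1: two estimates.} There is $\kappa=e^{-ck}$ such that, for every polynomial $p$ of degree at most $k$,
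\begin{equation}\label{eq:rr}
\int B_j\,d\tilde\nu\le\kappa^8,\qquad\int B_j|p|\,d\nu\le\kappa^8\int|p|\,d\nu .
\end{equation}
The first inequality is a chi-square tail bound. For the second, start in one dimension and write $p=\sum_{i\le k}p_iH_i$. The $H_i$ are orthonormal for $\cN(0,\frac12)$, so Cram\'er's bound gives $|p_i|\lesssim\int|p|\,d\nu$. For $i\le k$ and $\theta\in(0,1)$, \eqref{eq:mehler} gives
\[
\int_{u^2>(2+\delta)k}|H_i|\,d\nu\le O_\theta(1)\exp\Big\{\frac k2\Big[\log\frac1\theta-(2+\delta)\frac{1-\theta}{1+\theta}\Big]\Big\}.
\]
The bracket is negative for $\theta$ close to $1$, which settles the one-dimensional case with threshold $(2+\delta)k$. By a net argument, $\{B_j=1\}$ is covered by $e^{o(k)}$ sets of the form $\{\langle u,e\rangle^2>(2+\delta)k\}$, where $e$ is a unit vector supported on blocks $j$ and $j+1$. Applying the one-dimensional bound on lines parallel to $e$ and summing proves \eqref{eq:rr}. Note that, by Fubini's theorem, \eqref{eq:rr} can be iterated over disjoint pairs of blocks.

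For a bounded function $W$ on $\RR^D$, let $\cT W(y)=\EE[W(X/s)\,|\,X+Z=y]$, where $X\sim\cN(0,PI_D)$. The operator $\cT$ is a contraction from $L^2(\tilde\nu)$ to $L^2(q)$. It preserves means, and it is multiplicative on functions of disjoint sets of coordinates. Below, $\|\cT W\|$ is the norm in $L^2(q)$. Tensorizing \eqref{eq:diag} gives
\[
\|\cT W\|^2=(1-r^2)^{D/2}\sum_jr^je_j,\qquad e_j=\sum_{i_1+\dots+i_D=j}\Big(\int W\prod_lH_{i_l}(u^{(l)})\,d\nu\Big)^2,
\]
where $u^{(l)}$ are the scalar coordinates. The $e_j$ do not depend on $P$, while $r$ ranges over $(0,1)$ as $P$ varies. Therefore $(1-\theta^2)^{D/2}\sum_j\theta^je_j\le\|W\|_\infty^2$ for every $\theta\in(0,1)$. Taking $\theta=1-1/k$ shows that
\begin{equation}\label{eq:small}
\int Wp\,d\nu=0\ \text{ whenever }\deg p\le k\quad\Longrightarrow\quad\|\cT W\|^2\le4r^kk^{D/2}\|W\|_\infty^2 .
\end{equation}

\emph{Step 2: local corrections.} Fix an integer $\ell$ such that $N(8\kappa)^\ell\to0$. Let $J$ denote an interval in $\{1,\dots,N\}$, and put $\one_J=\prod_{j,j+1\in J}(1-B_j)$. All partitions $\pi$ below are into intervals. The set of cuts $c(\pi)$ consists of those $j$ for which $j$ and $j+1$ lie in different parts.

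We construct functions $v_J$ of the blocks in $J$, invariant under block rotations, with
\begin{equation}\label{eq:v}
|v_J|\le\kappa^{|J|-1}\one_J .
\end{equation}
Set $v_J=1$ if $|J|=1$, and $v_J=0$ if $|J|>\ell$. Summing over nontrivial partitions of $J$, define
\[
E_J=\sum_{\pi\ne\{J\}}\ \prod_{I\in\pi}v_I\prod_{j\in c(\pi)}(-B_j),\qquad W_J=v_J+E_J .
\]
Suppose that \eqref{eq:v} holds for all proper subintervals of $J$. A term of $E_J$ with $t\ge1$ cuts is bounded by $\kappa^{|J|-1-t}\prod_{j\in c(\pi)}B_j$, and at least $t/2$ of its cuts involve disjoint pairs of blocks. Thus \eqref{eq:rr} gives, for $\deg p\le k$,
\begin{equation}\label{eq:E}
\|E_J\|_{L^2(\tilde\nu)}\le\tfrac12(2\kappa)^{|J|},\qquad\Big|\int E_Jp\,d\nu\Big|\le\tfrac12(2\kappa)^{|J|}\int|p|\,d\nu .
\end{equation}

Now let $2\le|J|\le\ell$. By \eqref{eq:rr}, $\int|p|\,d\nu\le2\int\one_J|p|\,d\nu$ and $\int\one_J\,d\tilde\nu\ge\frac12$. The Hahn--Banach theorem in $L^1(\one_J\nu)$ then provides $v'$ with $|v'|\le(2\kappa)^{|J|}\one_J$ such that $W'=v'+E_J$ satisfies the hypothesis of \eqref{eq:small}. Averaging over block rotations makes $v'$ invariant. Since $\|W'\|_\infty\le2^\ell$, we have $\|\cT W'\|\le r^{k/2}e^{o(k)}$. Define
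\[
v_J=v'-a_J\one_J,\qquad a_J=\frac{\int W'\,d\tilde\nu}{\int\one_J\,d\tilde\nu}.
\]
Then $|a_J|\le2\|\cT W'\|\le2\|W'\|_{L^2(\tilde\nu)}\le3(2\kappa)^{|J|}$. Hence \eqref{eq:v} holds for large $k$, which completes the induction. We have obtained, with $\varepsilon=r^{k/2}e^{o(k)}$,
\begin{align}
\int W_J\,d\tilde\nu=0,\qquad\|\cT W_J\|&\le\varepsilon&&(2\le|J|\le\ell),\label{eq:W1}\\
\|\cT W_J\|&\le(2\kappa)^{|J|-1}&&(\text{all }J).\label{eq:W2}
\end{align}
Here \eqref{eq:W2} follows from \eqref{eq:v} and \eqref{eq:E}, and $W_J=1$ for singletons.

\emph{Step 3: the density.} Summing over partitions of $\{1,\dots,N\}$, put
\begin{equation}\label{eq:rho}
\rho=\sum_\pi\prod_{I\in\pi}v_I\prod_{j\in c(\pi)}(1-B_j)=\sum_\pi\prod_{J\in\pi}W_J .
\end{equation}
To see the second equality, expand each factor $1-B_j$ and group the terms by the cuts at which $1$ is selected.

By \eqref{eq:v} and the first expression, $\rho=0$ if some $B_j=1$. Elsewhere $\rho=\Xi_N$, where
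\[
\Xi_0=1,\qquad\Xi_j=\sum_{l=1}^jv_{\{j-l+1,\dots,j\}}\,\Xi_{j-l}.
\]
Induction gives $|\Xi_j-\Xi_{j-1}|\le\Xi_{j-1}\sum_{l\ge2}(2\kappa)^{l-1}\le\frac12\Xi_{j-1}$. Hence $0\le\rho\le2^N$. The second expression, together with \eqref{eq:W1} and \eqref{eq:W2}, gives
\[
\Big|\int\rho\,d\tilde\nu-1\Big|\le\Big(1+\sum_{l>\ell}(2\kappa)^{l-1}\Big)^N-1=o(1).
\]
Let $\mu$ be the law of $su$ under the normalization of $\rho\tilde\nu$. It satisfies (i) and (ii).

For (iii), use \eqref{eq:rho} to expand $\|\cT\rho\|^2$ over pairs of partitions $(\pi,\pi')$. Each term factorizes over the intervals between their common cuts. Intervals of length one contribute $1$. An interval of length $l\ge2$ carries at most $4^{l-1}$ pairs with no common cut. By Cauchy--Schwarz and independence within each partition, such a pair contributes at most $\prod\|\cT W_J\|$, the product being over the parts of both partitions.

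Any two neighboring blocks in the interval share a part of $\pi$ or of $\pi'$, so \eqref{eq:W2} bounds this product by $(2\kappa)^{l-1}$. For $l\le\ell$ we use \eqref{eq:W1} instead. The contribution vanishes if there is only one non-singleton part, and it is at most $\varepsilon^2$ otherwise. Therefore
\[
\|\cT\rho\|^2\le\Big(1+4^\ell\varepsilon^2+\sum_{l>\ell}(8\kappa)^{l-1}\Big)^N\le\exp\{Nr^ke^{o(k)}+o(1)\}.
\]
Since $1+\chi^2(\mu*\varphi\|q)=\|\cT\rho\|^2/(\int\rho\,d\tilde\nu)^2$, this proves (iii).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:ofdm}]
The sample vector $z=(S(0),\dots,S(n-1))$ is a unitary image of $x$, and $\PMEPR(x)\ge\|z\|_\infty^2/(2P)$. The lower bound follows by applying Theorem~\ref{th:main}(a) to the real and imaginary parts of $z$.

For achievability it suffices to design the code in the variable $z$. Fix $\delta>0$ and $P_1>P$, and let $s_1,\omega_1$ be the parameters associated with $P_1$. Put
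\[
k=\Big\lceil\frac{(1+\delta)(1-\alpha)\log n}{\omega_1}\Big\rceil,\quad A^2=2(1+\delta)s_1^2k,\quad d=\lceil(\log n)^{2/3}\rceil,\quad N=\Big\lfloor\frac n{2d}\Big\rfloor .
\]
Write $|t|_n=\mathrm{dist}(t,n\mathbb Z)$. For $j<N$, let block $j$ consist of the samples $z_i$ with $(j-1)d\le|i|_n<jd$, and let block $N$ contain the rest. Each block has between $d$ and $4d$ samples. For any real $t$, the samples with $|i-t|_n<d/2$ lie in two consecutive blocks. Let $\mu$ be given by Proposition~\ref{pr:chain} at power $P_1$. By the choice of $k$, for large $n$,
\begin{equation}\label{eq:chi}
\log\big(1+\chi^2(\mu*\varphi\,\|\,q_{P_1})\big)\le n^\alpha+o(1).
\end{equation}

We have $S(t)=\sum_iz_i\mathcal D(t-i)$, where the Dirichlet kernel $\mathcal D(t)=\frac1n\sum_{l=0}^{n-1}e^{2\pi\mathrm ilt/n}$ satisfies
\[
\sum_i|\mathcal D(t-i)|^2=1,\qquad|\mathcal D(t)|\le\frac1{2|t|_n}.
\]
By (i) and Cauchy--Schwarz, the two blocks around $t$ contribute at most $A$ to $|S(t)|$. The squared coefficients of all other samples sum to $O(1/d)$.

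By (ii), the blocks are conditionally independent given their norms. Each is uniform on a sphere of radius at most $A$ in real dimension at least $2d$. A uniform unit vector $\Theta\in\RR^D$ obeys $\EE e^{\langle a,\Theta\rangle}\le e^{\|a\|_2^2/(2D)}$. Hence the remaining part of $S(t)$ exceeds $\delta A$ in modulus with probability at most $4e^{-c\delta^2d^2}=o(n^{-2})$. Take a union bound over a grid of spacing $1/n$, and use $|S'(t)|\le2\pi\|z\|_2\le2\pi\sqrt nA$. We conclude that, with probability $1-o(1)$,
\begin{equation}\label{eq:peak}
\max_t|S(t)|\le(1+2\delta)A .
\end{equation}

The density of $\mu$ is at most $2^{N+1}=e^{o(n)}$, so Gaussian concentration gives $\|z\|_2^2=2nP_1(1+o(1))$ with probability $1-o(1)$. By pigeonholing, there is $E=2nP_1(1+o(1))$ such that the set $\cS$ on which \eqref{eq:peak} and $E-1\le\|z\|_2^2\le E$ hold has $\mu(\cS)\ge1/n$.

Rescale by $\lambda=\sqrt{2nP/E}$, which is less than $1$ for large $n$. The output $\lambda z+Z$ is obtained from $z+Z$ by scaling and adding independent Gaussian noise. By data processing, \eqref{eq:chi} therefore holds for the rescaled law with $P_1$ replaced by $P'=\lambda^2P_1=P+o(1)$. Lemma~\ref{lm:ach}, at blocklength $2n$, now gives a code in $\lambda\cS$ with $\log M\ge R_{2n}-n^\alpha-O(\log n)$. The PMEPR is scale invariant, so all its codewords satisfy
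\[
\PMEPR\le\frac{(1+2\delta)^2A^2}{(E-1)/n}=(1+2\delta)^2(1+\delta)^2\,\frac{\delta^*_{\alpha,P_1}+o(1)}{P_1}\,\log n .
\]
The constant in the $O(\log n)$ term depends only on $(P,\epsilon)$. Letting $\delta\to0$ and $P_1\to P$ sufficiently slowly completes the proof.
\end{IEEEproof}

\end{document}
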